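\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Two Long Lists per Cut-Edge]{Two Long Lists per Cut-Edge for Edge\\ Choosability of Planar Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{list edge colouring, planar cubic graph, cut-edge, polynomial method, Penrose formula}


\begin{abstract}
Goddyn and Spencer showed that a planar cubic graph with $b$ cut-edges can be edge coloured from lists of size $3$, once a suitable set of at most $\frac52b$ edges is given lists of size $4$. We lower this number to $2b$, which is best possible for every $b$.

The bound follows from a finer one, which takes account of how the cut-edges lie on the faces. We also show that no term of the edge polynomial gives less than $2b$ in general, even for connected graphs.
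\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite. They may have parallel edges, but no loops. Given a positive integer function $f$ on $E(G)$, we call $G$ \emph{$f$-edge choosable} if, whenever each edge $e$ is given a list of at least $f(e)$ colours, some proper edge colouring takes the colour of every edge from its list. Every cubic graph is $4$-edge choosable, by the list version of Brooks' theorem \cite{ERT}. Following Goddyn and Spencer \cite{GS}, we measure how far a cubic graph $G$ is from being $3$-edge choosable by
\[
s(G,3)=\min |f^{-1}(4)|,
\]
where the minimum is over all $f:E(G)\to\{1,2,3,4\}$ for which $G$ is $f$-edge choosable.

Jaeger and Tarsi deduced from the Four Colour Theorem that $s(G,3)=0$ when $G$ is planar and has no cut-edge (see \cite{Alo93,ElGo}). Cut-edges force long lists. As in \cite{GS}, a \emph{block} is a component of the graph left when all cut-edges are deleted, and a \emph{leaf block} is a block which meets exactly one cut-edge. A leaf block has an odd number $n$ of vertices and $(3n-1)/2$ edges, so it is not $3$-edge colourable. Hence $s(G,3)\ge\ell(G)$, where $\ell(G)$ is the number of leaf blocks. If $G$ has $b$ components, each with one cut-edge, then $\ell(G)=2b$. Goddyn and Spencer proved that $s(G,3)\le\frac52b$ for every planar cubic graph with $b$ cut-edges, and asked for the gap between $2b$ and $\frac52b$ to be narrowed. We know of no later progress. Our main result closes the gap.

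\begin{theorem}\label{thm:main}
Every planar cubic graph $G$ with $b$ cut-edges is $f$-edge choosable for a function $f:E(G)\to\{1,2,3,4\}$ with average value $3$ and $|f^{-1}(4)|\le 2b$. Consequently the largest value of $s(G,3)$ among such graphs is exactly $2b$.
\end{theorem}

Many cut-edges cost less than two long lists. Fix a plane embedding of $G$. Each cut-edge $e$ lies on exactly one face. An end $v$ of $e$ is \emph{solitary} if no other cut-edge on that face has an end in the block containing $v$. Let $b_i$ be the number of cut-edges with exactly $i$ solitary ends, so that $b=b_0+b_1+b_2$.

\begin{theorem}\label{thm:fine}
Every plane cubic graph $G$ is $f$-edge choosable for a function $f:E(G)\to\{1,2,3,4\}$ with average value $3$ and
\[
|f^{-1}(4)|\le 2b_2+\tfrac43b_1 .
\]
\end{theorem}

In the following case this gives a bound which does not grow with $b$.

\begin{corollary}\label{cor:face}
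Let $G$ be a connected plane cubic graph with at least two cut-edges, all lying on one face. Then $\ell(G)\le s(G,3)\le\frac43\ell(G)$.
\end{corollary}

Like the bound in \cite{GS}, ours are obtained by finding a nonzero term in the edge polynomial $\epsilon(G)$, defined in Section~\ref{sec:poly}. An exponent $3$ in that term corresponds to a list of size $4$. Our last theorem shows that neither constant in Theorem~\ref{thm:fine} can be lowered in this way, and that for this method $2b$ is optimal even among connected graphs.

\begin{theorem}\label{thm:limit}
\begin{enumerate}
\item[(a)] For every $b\ge1$ there is a connected simple planar cubic graph $G$ with $b$ cut-edges such that every nonzero term of $\epsilon(G)$ has at least $2b$ exponents greater than $2$.
\item[(b)] There is a plane cubic graph $G$ with $b_2=0$ and $b_1=3$ such that every nonzero term of $\epsilon(G)$ with no exponent above $3$ has at least four exponents equal to $3$.
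\end{enumerate}
\end{theorem}

From \cite{GS} we take the plan of suppressing the ends of cut-edges to reach a graph covered by the Four Colour Theorem, and the idea of examining several coefficients at once. The saving comes from Lemma~\ref{lem:sprout}, which lets the exponent of a cut-edge vary together with the exponents of its neighbours. The only results we use without proof in Sections \ref{sec:poly}--\ref{sec:limit} are the Combinatorial Nullstellensatz and the Four Colour Theorem.

\section{The Polynomial Method}\label{sec:poly}

A \emph{pole} is a graph in which every vertex has degree $1$ or $3$, and every edge meets a vertex of degree $3$. The vertices of degree $3$ are its \emph{nodes}. An edge is \emph{inner} if both ends are nodes, and \emph{pendant} otherwise. A pole with $n$ nodes, $m$ inner edges and $p$ pendant edges satisfies
\begin{equation}\label{eq:count}
3n=2m+p .
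\end{equation}

Let $K$ be a pole. Give each edge $e$ a variable $x_e$; where convenient we use the same letter for an edge and its variable. At each node $v$ fix an order $v_{(1)},v_{(2)},v_{(3)}$ of the three incident edges. Put
\begin{align}
\Delta(x,y,z)&=(x-y)(x-z)(y-z)\notag\\
&=xy(x-y)+(y^2-x^2)z+(x-y)z^2. \label{eq:Delta}
\end{align}
The \emph{edge polynomial} of $K$ is the product over all nodes
\[
\epsilon(K)=\prod_v\Delta\bigl(x_{v_{(1)}},x_{v_{(2)}},x_{v_{(3)}}\bigr).
\]
The chosen orders affect only its sign. It is homogeneous of degree $3n$, and has degree at most $2$ in the variable of each pendant edge. A weighting $w:E(K)\to\{0,1,2,\dots\}$ is \emph{realised} in $K$ if $x^w=\prod_e x_e^{w(e)}$ has a nonzero coefficient in $\epsilon(K)$.

\begin{lemma}[Combinatorial Nullstellensatz \cite{Alo99,AloTar}]\label{lem:CN}
Suppose that $x^w$ has a nonzero coefficient in a homogeneous real polynomial $g$. If $S_e\subseteq\mathbb R$ and $|S_e|>w(e)$ for each $e$, then $g$ is nonzero at some point of $\prod_e S_e$. In particular, if $w$ is realised in $K$, then $K$ is $(w+1)$-edge choosable.
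\end{lemma}

The \emph{boundary polynomial} $P_K$ is the coefficient of $\prod_{e\text{ inner}}x_e^2$ in $\epsilon(K)$. It is a polynomial in the $p$ pendant variables, of degree at most $2$ in each, and by \eqref{eq:count} it is homogeneous of degree $p$. We shall read it off from colourings. For cubic graphs this connection goes back to Penrose \cite{Pen} and Scheim \cite{Sch}; see also \cite{Alo93,ElGo}.

A \emph{Tait colouring} of $K$ is a proper edge colouring $c$ with colours $1,2,3$. Its \emph{sign} is the product, over the nodes $v$, of the signs of the permutations $\bigl(c(v_{(1)}),c(v_{(2)}),c(v_{(3)})\bigr)$. For an assignment $\beta$ of colours to the pendant edges, let $N_K(\beta)$ be the sum of the signs of the Tait colourings which extend $\beta$.

For a polynomial $g=g_0+g_1x+g_2x^2$ define
\[
\lambda_1(g)=g_1,\qquad \lambda_2(g)=\frac{g_0+g_2}{\sqrt2},\qquad \lambda_3(g)=\frac{g_0-g_2}{\sqrt2}\,\sqrt{-1}.
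\]
These form a basis for the linear functionals on complex polynomials of degree at most $2$. Let $\lambda_\beta$ be the functional which applies $\lambda_{\beta(e)}$ in the variable $x_e$, for every pendant edge $e$.

\begin{lemma}\label{lem:colour}
There is a constant $\kappa\ne0$ such that $\lambda_\beta(P_K)=\kappa^nN_K(\beta)$ for every pole $K$ with $n$ nodes and every $\beta$. In particular, $N_K$ and $n$ determine $P_K$.
\end{lemma}

\begin{proof}
If $g$ and $h$ have degree at most $2$, then the coefficient of $x^2$ in $gh$ is
\[
g_0h_2+g_1h_1+g_2h_0=\sum_{i=1}^3\lambda_i(g)\lambda_i(h).
\]
The variable of an inner edge occurs in exactly two factors $\Delta$ of $\epsilon(K)$. Applying this identity at every inner edge gives
\[
\lambda_\beta(P_K)=\sum_c\prod_v\bigl(\lambda_{c(v_{(1)})}\otimes\lambda_{c(v_{(2)})}\otimes\lambda_{c(v_{(3)})}\bigr)(\Delta),
\]
summed over all maps $c:E(K)\to\{1,2,3\}$ extending $\beta$. Up to sign, $\Delta$ is a Vandermonde determinant. So $(\lambda_i\otimes\lambda_j\otimes\lambda_k)(\Delta)$ is alternating in $i,j,k$, and $\kappa=(\lambda_1\otimes\lambda_2\otimes\lambda_3)(\Delta)$ is nonzero because the $\lambda_i$ are independent. Thus only Tait colourings contribute, and each contributes $\kappa^n$ times its sign. The last statement holds because the $\lambda_\beta$ form a basis.
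\end{proof}

The next two facts are classical (see \cite{ElGo,Pen,Sch} for the second). We include their short proofs.

\begin{lemma}\label{lem:parity}
A pole with exactly one pendant edge has no Tait colouring. In a Tait colouring of a pole with exactly three pendant edges, these edges have distinct colours.
\end{lemma}

\begin{proof}
In both cases the number of nodes is odd, by \eqref{eq:count}. Each colour occurs once at each node, so it occurs on an odd number of pendant edges.
\end{proof}

\begin{lemma}\label{lem:sign}
All Tait colourings of a plane cubic graph have the same sign.
\end{lemma}

\begin{proof}
We may order the edges clockwise at every vertex. In a Tait colouring, the edges coloured $1$ or $2$ form disjoint even cycles which cover the $n$ vertices. Let $C$ be one of them, of length $2k$. The number of vertices strictly inside $C$ is even, and colour $3$ forms a perfect matching. So an even number of vertices of $C$ have their third edge inside $C$.

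Traverse $C$. The sign at a vertex depends only on whether we pass from colour $1$ to colour $2$ or the reverse, and on whether the third edge is inside or outside. Changing either of these reverses the sign. Each kind of passage occurs $k$ times, so the product of the signs along $C$ is $(-1)^k$. Hence the colouring has sign $(-1)^{n/2}$.
\end{proof}

\section{Weightings of Subdivided and Merged Edges}\label{sec:local}

We shall build $G$ from a simpler pole by two operations. To \emph{sprout} an inner edge $t$ is to subdivide it into edges $x$ and $y$, and to attach a new pendant edge $z$ at the new vertex.

\begin{lemma}\label{lem:sprout}
Let $K'$ be obtained from a pole $K$ by sprouting $t$, and let $w$ be realised in $K$ with $w(t)\le3$. Then $K'$ realises a weighting $w'$ which agrees with $w$ on $E(K)-\{t\}$, such that $w'(z)\le1$, one of $w'(x),w'(y)$ is at most $3$, and the other is at most $2$.
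\end{lemma}

\begin{proof}
We have $\epsilon(K')=\pm\Delta(x,y,z)\,D$, where $D$ does not involve $z$, has degree at most $2$ in each of $x$ and $y$, and becomes $\epsilon(K)$ on putting $x=y=t$. Let $Q(x,y)$ be the coefficient of $\prod_{e\ne t}x_e^{w(e)}$ in $D$. Then $Q$ is homogeneous of degree $w(t)$, and it is nonzero because $Q(t,t)\ne0$. By \eqref{eq:Delta}, the coefficients of $z^1$ and $z^0$ in $\Delta Q$ are $(y^2-x^2)Q$ and $xy(x-y)Q$. It suffices to find in one of these a nonzero term $x^iy^j$ with $\max(i,j)\le3$ and $\min(i,j)\le2$.

If $w(t)\le1$, then any nonzero term of $(y^2-x^2)Q$ will do.

If $w(t)=2$, write $Q=px^2+qxy+ry^2$. Then
\[
(y^2-x^2)Q=-px^4-qx^3y+(p-r)x^2y^2+qxy^3+ry^4 .
\]
We use $x^3y$ if $q\ne0$, and $x^2y^2$ if $p\ne r$. Otherwise $Q=p(x^2+y^2)$ with $p\ne0$, and $x^3y^2$ has coefficient $-p$ in $xy(x-y)Q$.

If $w(t)=3$, then $Q=px^2y+qxy^2$, and
\[
(y^2-x^2)Q=-px^4y-qx^3y^2+px^2y^3+qxy^4 .
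\]
We use $x^3y^2$ or $x^2y^3$.
\end{proof}

To \emph{merge} two pendant edges at distinct nodes is to replace them by one edge joining those nodes. This identifies their variables in the edge polynomial. The reverse operation is called \emph{severing} an inner edge.

\begin{lemma}\label{lem:merge}
Let $K'$ be obtained from a pole $K$ by merging pendant edges $z_1,z_2$ from different components into an edge $z$. If $w$ is realised in $K$, then $K'$ realises the weighting which gives $z$ weight $w(z_1)+w(z_2)$ and agrees with $w$ elsewhere.
\end{lemma}

\begin{proof}
The edge polynomial of each component of $K$ is homogeneous. So in a nonzero term of $\epsilon(K)$, the exponents of $z_1$ and $z_2$ are determined by the remaining exponents. Hence no cancellation occurs on putting $z_1=z_2=z$.
\end{proof}

\section{The Core of $G$}\label{sec:core}

Let $G$ be a plane cubic graph. A vertex incident with two cut-edges is incident with three, and all three lie on one face. So a solitary vertex is incident with exactly one cut-edge, and $G$ has $2b_2+b_1$ solitary vertices.

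Let $G^*$ be the pole obtained by severing every cut-edge which has a solitary end. We draw it by erasing a short middle segment of each such edge. It has one pendant edge at each solitary vertex, and $b_1$ other pendant edges.

Call a component of $G^*$ \emph{exceptional} if all its nodes are solitary. Such a component contains no unsevered cut-edge of $G$, so its nodes form a single block, and that block is a cycle. Two cut-edges leaving this cycle on the same side would lie on the same face of $G$. Therefore an exceptional component is a cycle of length $2$ with a pendant edge at each vertex.

The \emph{core} $G^\circ$ is obtained from $G^*$ by discarding the exceptional components, deleting the pendant edge (with its end of degree $1$) at each remaining solitary vertex, and suppressing that vertex. No loop is created. Indeed, let $H$ be a remaining block which contains a solitary vertex. If $H$ is not a cycle, then it is a subdivision of a $2$-edge-connected cubic graph, and such a graph has no loop. If $H$ is a cycle, then some vertex of $H$ is not solitary. The cut-edge at that vertex shares its face with another cut-edge meeting $H$, so at least two vertices of $H$ survive.

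Thus $G^\circ$ is a plane pole with $b_1$ pendant edges. The nonexceptional components of $G^*$ are recovered from it by sprouting once for each of their solitary vertices.

\begin{lemma}\label{lem:complete}
Each component $C$ of $G^\circ$ can be extended to a plane cubic graph $\widehat C$ with no cut-edge, by adding edges between its vertices of degree~$1$.
\end{lemma}

\begin{proof}
Consider $C$ as a plane graph in its own right. Its cut-edges, which include its pendant edges, are cut-edges of $G$ or halves of them. Apart from the vertices of degree $1$, its blocks are blocks of $G$ with the solitary vertices suppressed.

Let $e$ be a cut-edge of $C$, lying on the face $\Phi$ of $C$. Suppose that an end of $e$ is a node, in a block $H$. This node is not solitary. So a second cut-edge $e'$ of $G$ meets the corresponding block of $G$ and lies on the same face of $G$ as $e$. The end of $e'$ in that block is not solitary either, so $e'$ or half of it belongs to $C$. Every face of $G$ is contained in a face of $C$. We conclude that a second cut-edge of $C$ meets $H$ and lies on $\Phi$.

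Now contract the blocks of $C$ to obtain a tree. In this tree, extend $e$ to a maximal path all of whose edges lie on $\Phi$. By the previous paragraph, both ends of the path are vertices of degree $1$ in $C$. Hence
\begin{equation}\label{eq:sides}
\text{each component of $C-e$ contains a vertex of degree $1$ in $C$ on $\Phi$.}
\end{equation}
In particular, a face with one vertex of degree $1$ has at least two.

Since $C$ is connected, each face is bounded by one closed walk, and a vertex of degree $1$ on the face occurs once on this walk. In each face having such vertices, draw a cycle through them in the order of the walk. The result $\widehat C$ is a loopless plane cubic graph. The new edges lie on cycles, and by \eqref{eq:sides} so does every cut-edge of $C$.
\end{proof}

\begin{proposition}\label{prop:core}
The core realises a weighting in which every inner edge has weight $2$, every pendant edge has weight at most $2$, and at most $\frac13b_1$ pendant edges have weight $2$.
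\end{proposition}

\begin{proof}
It suffices to treat a component $C$, with $p$ pendant edges in place of $b_1$. By the Four Colour Theorem \cite{AH}, in Tait's form, $\widehat C$ has a Tait colouring $\hat c$. After permuting the colours, we may assume that at least $p/3$ pendant edges of $C$ have colour $1$. Let $\beta$ be the restriction of $\hat c$ to the pendant edges of $C$.

Let $c$ be any Tait colouring of $C$ which extends $\beta$; the restriction of $\hat c$ is one. Using $\hat c$ on the added edges extends $c$ to a Tait colouring of $\widehat C$. The signs at the vertices which had degree $1$ in $C$ do not depend on $c$. By Lemma~\ref{lem:sign}, all these colourings $c$ therefore have the same sign, and so $N_C(\beta)\ne0$.

Lemma~\ref{lem:colour} now gives $\lambda_\beta(P_C)\ne0$. So $P_C$ has a nonzero term on which $\lambda_\beta$ does not vanish. By the definition of the $\lambda_i$, this term has exponent $1$ on the pendant edges of colour $1$, and exponent $0$ or $2$ on the others, of which there are at most $2p/3$. The term has degree $p$, so the exponents $0$ and $2$ occur equally often. Hence the exponent $2$ occurs at most $p/3$ times.
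\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Start with the weighting of $G^\circ$ from Proposition~\ref{prop:core}. Restore the suppressed vertices one at a time, using Lemma~\ref{lem:sprout}. Each step keeps all weights at most $3$, adds at most one edge of weight $3$, and gives the new pendant edge weight at most $1$. The weights of the existing pendant edges do not change.

An exceptional component has parallel edges $x,y$ and pendant edges $z,z'$. By \eqref{eq:Delta}, the coefficient of $zz'$ in its edge polynomial is $\pm(y^2-x^2)^2$. So it realises the weighting with weight $2$ on $x,y$ and weight $1$ on $z,z'$.

Together these give a weighting realised in $G^*$ such that
\begin{enumerate}
\item all weights are at most $3$, and at most $2b_2+b_1$ inner edges have weight $3$;
\item the pendant edges at solitary vertices have weight at most $1$;
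\item the other pendant edges have weight at most $2$, and at most $\frac13b_1$ of them have weight $2$.
\end{enumerate}

Now merge the halves of the severed edges, one pair at a time. These are cut-edges of $G$, so the two halves always lie in different components, and Lemma~\ref{lem:merge} applies. At least one half of each pair is at a solitary vertex. By (2) and (3), every merged edge has weight at most $3$, and at most $\frac13b_1$ of them have weight $3$. We obtain a weighting $w:E(G)\to\{0,1,2,3\}$, realised in $G$, with
\[
|w^{-1}(3)|\le 2b_2+b_1+\tfrac13b_1 .
\]
Its total weight is the degree of $\epsilon(G)$, which is $2|E(G)|$ by \eqref{eq:count}. By Lemma~\ref{lem:CN}, the function $f=w+1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In any plane embedding, $2b_2+\frac43b_1\le2b$. For $b\ge1$, the graphs with $\ell(G)=2b$ from the introduction show that the bound is attained.
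\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:face}]
All cut-edges share a face, so an end of a cut-edge is solitary exactly when it lies in a leaf block. Since $G$ is connected and $b\ge2$, no cut-edge joins two leaf blocks. Hence $b_2=0$ and $b_1=\ell(G)$.
\end{proof}

\section{Limits of the Method}\label{sec:limit}

Let $Z$ be the pole obtained from $K_4$ by sprouting one edge. By Lemmas \ref{lem:CN} and~\ref{lem:parity}, every weighting realised in $Z$ exceeds $2$ on some inner edge. For Theorem~\ref{thm:limit}(a) we need a planar pole with three pendant edges and the same property.

Take the prism with hexagons $u_1\dots u_6$ and $v_1\dots v_6$ and rungs $u_1v_1,\dots,u_6v_6$. Let $J$ be obtained by severing $u_1v_1$ into the \emph{left} edges $y_1,y_2$, and $u_3v_3$ into the \emph{right} edges $z_1,z_2$. Put $R(x,y)=x^2+xy+y^2$.

\begin{lemma}\label{lem:prism}
$P_J$ is a constant multiple of $R(y_1,y_2)R(z_1,z_2)$.
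\end{lemma}

\begin{proof}
The definition of the $\lambda_i$ gives $(\lambda_i\otimes\lambda_j)(R)=\delta_{ij}$. Let $\beta$ give the colours $i,j,k,l$ to the pendant edges at $u_1,v_1,u_3,v_3$, respectively. By Lemma~\ref{lem:colour}, it suffices to show that $N_J(\beta)=8\delta_{ij}\delta_{kl}$ for one choice of orders at the nodes. We use Penrose's calculus \cite{Pen}.

At each node, order the edges as follows: the incoming hexagon edge, the outgoing hexagon edge, the remaining edge. Let $L_r$ be the $3\times3$ matrix whose $(g,h)$ entry is the sign of $(g,h,r)$ if this is a permutation of $(1,2,3)$, and $0$ otherwise. A hexagon whose six outer edges have colours $r_1,\dots,r_6$ has signed colouring count $\tr(L_{r_1}\cdots L_{r_6})$. Therefore
\begin{gather*}
N_J(\beta)=\Tr(SYTY^3),\\
\text{where }\ S=L_i\otimes L_j,\quad T=L_k\otimes L_l,\quad Y=\sum_{r=1}^3L_r\otimes L_r .
\end{gather*}
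Here $A\otimes B$ acts on $3\times 3$ matrices by $M\mapsto AMB^{\top}$, and $\Tr$ is the trace of such an operator. With $e_1,e_2,e_3$ the standard basis vectors, we have
\[
L_i^\top=-L_i,\qquad L_iL_j^\top=\delta_{ij}I-e_je_i^\top,\qquad Y=U-X,
\]
where $U(M)=\tr(M)I$ and $X(M)=M^\top$. From $U^2=3U$, $UX=XU=U$ and $X^2=1$ we get $Y^3=3U-X$. Moreover,
\begin{align*}
\Tr(SUTU)&=\tr(L_iL_j^\top)\tr(L_kL_l^\top)=4\delta_{ij}\delta_{kl},\\
\Tr(SXTU)&=\tr(L_jL_i^\top L_lL_k^\top)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk},\\
\Tr(SUTX)&=\Tr(TXSU)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk},\\
\Tr(SXTX)&=\tr(L_iL_l)\tr(L_jL_k)=4\delta_{il}\delta_{jk}.
\end{align*}
Adding these with the coefficients $3,-3,-1,1$ gives $N_J(\beta)=8\delta_{ij}\delta_{kl}$.
\end{proof}

Take a single node with three pendant edges, and four copies $J_1,\dots,J_4$ of $J$. Merge two of the edges at the single node with the left edges of $J_1$. For $i=1,2,3$, merge the right edges of $J_i$ with the left edges of $J_{i+1}$. Call the resulting pole $W$. Its pendant edges are the right edges of $J_4$ and the third edge at the single node, which we call the \emph{stem}.

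\begin{lemma}\label{lem:W}
Every weighting realised in $W$ exceeds $2$ on some inner edge.
\end{lemma}

\begin{proof}
Suppose that $w$ is realised and is at most $2$ on all inner edges. Then $w\le2$ on all edges. By \eqref{eq:count} the total weight is $2|E(W)|-3$, so at most three edges have weight less than $2$. Hence, for some $i$, all inner edges and both left edges of $J_i$ have weight $2$. Denote the left and right edges of $J_i$ by $y_1,y_2$ and $z_1,z_2$.

Let $A$ be the pole formed by the nodes before $J_i$. Its pendant edges are $y_1$, $y_2$ and the stem. Let $A'$ be the pole formed by the nodes after $J_i$, with $\epsilon(A')=1$ if $i=4$. Extract from $\epsilon(W)$ the coefficient of the product of the squares of the inner variables of $J_i$. By Lemma~\ref{lem:prism}, the result is a constant multiple of
\[
\bigl(\epsilon(A)R(y_1,y_2)\bigr)\cdot\bigl(R(z_1,z_2)\epsilon(A')\bigr).
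\]
The two factors have no variable in common. So $\epsilon(A)R(y_1,y_2)$ has a nonzero term with exponent $2$ on $y_1$ and $y_2$, and with all exponents at most $2$.

The coefficient of $y_1^2y_2^2$ in $\epsilon(A)R(y_1,y_2)$ equals the coefficient of $t^2$ in $\epsilon(A)|_{y_1=y_2=t}$. By Lemma~\ref{lem:CN}, the latter polynomial is nonzero at a point with all coordinates in $\{1,2,3\}$. This point is a Tait colouring of $A$ in which $y_1$ and $y_2$ have the same colour, contrary to Lemma~\ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(a) Draw the prism on a sphere, and remove small discs around the midpoints of the two severed rungs. This draws $J$ in an annulus, with the left edges reaching one boundary and the right edges the other. Nesting four such annuli draws $W$ in a disc, with the right edges of $J_4$ reaching its boundary.

Arrange $b$ copies of $W$ in a ring, merging one right edge of each copy with a right edge of the next. Merge each stem with the pendant edge of a new copy of $Z$. The result is a connected simple planar cubic graph $G$. The inner edges of $J$ form a $2$-edge-connected graph, so the cut-edges of $G$ are exactly the $b$ stems.

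Let $K$ be one of the $2b$ copies of $W$ or $Z$. The variables of the inner edges of $K$ occur only in the factors of $\epsilon(G)$ which come from nodes of $K$. So a weighting realised in $G$ agrees on these edges with a weighting realised in $K$, and hence exceeds $2$ on one of them. These $2b$ edge sets are disjoint.

(b) Take a single node and merge each of its three pendant edges with the pendant edge of a copy of $Z$. The resulting graph $G$ has $b_2=0$ and $b_1=3$. Suppose that $G$ realises a weighting $w\le3$ with at most three edges of weight $3$. Then each copy of $Z$ has exactly one inner edge of weight $3$, and the cut-edges have weight at most $2$.

The monomial $x^w$ is a product of monomials, one occurring in $\Delta$ at the central node and one occurring in each $\epsilon(Z)$. The first has exponent $2$ on some cut-edge. So $Z$ realises a weighting with weight $0$ on its pendant edge $z$, weight $3$ on an inner edge $t$, and weight at most $2$ on its six other inner edges. As $\epsilon(Z)$ has degree $15$, those six edges all have weight $2$.

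Sever $t$ into $x$ and $y$ to obtain a pole $Z'$. What we have just shown implies $P_{Z'}(t,t,z)\ne0$. However, $N_{Z'}(\beta)=0$ unless $\beta$ uses three distinct colours, by Lemma~\ref{lem:parity}. Also, exchanging two colours negates $N_{Z'}$, because $Z'$ has five nodes. By Lemma~\ref{lem:colour}, $P_{Z'}$ is therefore a constant multiple of $\Delta(x,y,z)$. This vanishes when $x=y$, a contradiction.
\end{proof}

\section{Comments}

Our upper bounds come from a nonzero term of $\epsilon(G)$. By a theorem of Schauz \cite{Schauz}, they therefore also hold for the on-line version of list colouring.

Theorem~\ref{thm:main} determines the largest value of $s(G,3)$ for every $b$, but its extremal examples are disconnected when $b\ge2$. For connected graphs, Theorem~\ref{thm:limit} determines only what Lemma~\ref{lem:CN} can give, and we have not determined the true maximum.

Any improvement there faces the following obstacle. Let $H$ be a $2$-connected plane graph with three vertices of degree $2$, two of them on a common face, and with all other vertices of degree $3$. After adding three pendant edges, we can use $H$ in place of $W$ in the ring of Section~\ref{sec:limit}. If $H$ is not $3$-edge choosable, then the ring has $s(G,3)=2b$. So proving $s(G,3)<2b$ for all connected planar cubic graphs with $b$ cut-edges, even for one value of $b$, would prove that every such $H$ is $3$-edge choosable. That these graphs are $3$-edge \emph{colourable} is a case of a recent extension of the Four Colour Theorem, which states that every $2$-connected apex cubic graph is $3$-edge colourable \cite{Apex}. Their choosability is a case of the List Edge Colouring Conjecture.

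We know of no planar cubic graph with $s(G,3)>\ell(G)$. Equality in all cases would imply, in a list version, Gr\"otzsch's conjecture (see \cite{Sey}) that a $2$-connected planar graph of maximum degree $3$ is $3$-edge colourable unless it has exactly one vertex of degree $2$. A more modest problem is whether $s(G,3)=\ell(G)$ for the graphs in Corollary~\ref{cor:face}.

\end{document}
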